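\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title[Prescribing the ground states]{Every closed set is the set of heights of the ground states of a semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets occur as the set of values $u(0)$ of the radial ground states of $\Delta u+f(u)=0$ in $\RR^N$, $N>2$. They are the closed subsets of $\RR$ contained in $(0,\infty)$, and $f$ can be taken smooth and convex with $f'(0)<0$. An analogous result holds when $f$ is given up to the height of its first ground state. In particular there may be exactly $k$ ground states, countably many, or a continuum.
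\end{abstract}

\maketitle

\section{Introduction and main results}

This paper asks to what extent the set of ground states of
\begin{equation}\label{pde}
\Delta u+f(u)=0,\quad x\in\RR^N,\ N>2,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
can be prescribed by choosing $f$. We work with radial solutions, and write $u(\cdot,\alpha)$ for the solution of
\begin{equation}\label{ivp}
u''+\frac{N-1}{r}u'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.
\end{equation}
We call $\alpha$ its \emph{height}. It is a ground state if it decreases to $0$ and $u'\to0$ as $u\to0$. The set of heights of ground states is denoted by $\G(f)$.

For many nonlinearities $\G(f)$ is a single point; see \cite{kw,fls,st} and the recent work \cite{sz}. Failure of uniqueness was shown in \cite{ps}, and Pol\'a\v cik \cite{po} proved that ground states may also be degenerate or have higher Morse index. D\'avila, del Pino and Guerra \cite{ddg} found at least three ground states for some $f(u)=-u+u^p+\lambda u^q$ with $N=3$.

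The closest work is that of Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh}, surveyed in \cite{he}. They start from a function $f_1$ with a unique ground state, of height $\alpha_*$. Given $k$, they continue $f_1$ beyond $\alpha_*$ by alternately large and small multiples of given positive functions, and obtain \emph{at least} $k$ ground states. We show that the continuation can be chosen so as to produce \emph{exactly} any closed set of heights. We know of no earlier example with $f'(0)<0$ and a continuum of ground states.

We use the following assumptions of \cite{cgh}, with their numbering. Here $F_1(s)=\int_0^sf_1$.
\begin{enumerate}
\item[$(H_1)$] $f_1\in C[0,\infty)\cap C^1(0,\infty)$ vanishes at $0$ and is negative on some interval $(0,\epsilon)$. For some $b>0$, $f_1\le0$ on $[0,b]$ and $f_1>0$ on $(b,\infty)$. The function $F_1$ has a zero $\beta>0$.
\item[$(H_2)$] $(F_1/f_1)'>(N-2)/(2N)$ on $(\beta,\infty)$.
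\item[$(H_4)$] $\G(f_1)$ contains a point $\alpha_*$.
\end{enumerate}
Their superlinearity assumption $(H_3)$ is not needed. Throughout, $p^*=\frac{N+2}{N-2}$, and \emph{closed} means closed in $\RR$.

\begin{theorem}\label{T1}
Let $f_1$ satisfy $(H_1)$, $(H_2)$ and $(H_4)$, and let $K\subset(\alpha_*,\infty)$. There is a function $f$ satisfying $(H_1)$, with $f=f_1$ on $[0,\alpha_*]$ and
$$\G(f)=\{\alpha_*\}\cup K,$$
if and only if $K$ is closed. In that case $f$ can be chosen so that $f(s)/s^{p^*}$ has a positive finite limit at infinity, $f$ is $C^\infty$ on $(0,\infty)$ if $f_1$ is, and $f$ is convex if $f_1$ is.
\end{theorem}

If no part of $f$ is given in advance, the isolated point $\alpha_*$ can be dispensed with. Since $\G(f)$ is closed whenever $f$ satisfies $(H_1)$, the next theorem identifies all the sets that can occur.

\begin{theorem}\label{T2}
Let $K\subset(0,\infty)$ be closed. There is a convex $f\in C^\infty[0,\infty)$ satisfying $(H_1)$, with $f(s)=-s$ near $0$, such that $\G(f)=K$.
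\end{theorem}

For compact sets, critical growth is not needed.

\begin{theorem}\label{T3}
If $K$ is compact and nonempty, the function in Theorem \ref{T2} can be chosen so that $f(s)=Cs^q$ for large $s$, with $C>0$ and $1<q<p^*$.
\end{theorem}

In Theorems \ref{T2} and \ref{T3}, every positive solution of \eqref{pde} is a translate of some $u(\cdot,\alpha)$ with $\alpha\in K$, by the symmetry theorem of \cite{gnn}. Unlike in \cite{cgh}, the shape of $f$ above $\alpha_*$ is not prescribed: it is the unknown of our problem. We do not treat $N=2$.

From \cite{cgh} we take the idea that after an abrupt increase of $f$, solutions return to the range of $f_1$ at a small radius, where the relevant quantity is $r|u'|$. We use one such increase, shaped like the critical power. This produces a family of approximate ground states, which we then correct exactly by solving a nonlocal transport equation for $f$. In one dimension, the related problem of finding $f$ from a time map leads to an Abel equation; see \cite{ka}.

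Section \ref{prel} contains preliminaries. In Section \ref{outer} we describe the decaying solutions that pass just above $\alpha_*$. In Section \ref{transport} we derive and solve the transport equation. The theorems are proved in Section \ref{proofs}. Section \ref{examples} gives examples, among them a continuum of least action solutions. The Appendix shows that $(H_2)$ implies the nondegeneracy we need.

\section{Preliminaries}\label{prel}

We recall two facts from \cite[Section 2 and Appendix]{cgh}; see also \cite{ps}. Under $(H_1)$, the set $(b,\infty)\setminus\G(f)$ is open. Since the energy $u'^2/2+F(u)$ decreases, $\G(f)\subset(\beta,\infty)$, so $\G(f)$ is closed. Under $(H_1)$, $(H_2)$ and $(H_4)$, one has $\G(f_1)=\{\alpha_*\}$.

Where a radial solution decreases, we use the \emph{level} $s=u$ as independent variable. Put
$$p=-u',\quad X=rp,\quad \sigma=\log r,\quad Y=\log X,\quad \xi=\frac{r^2f(s)}{X},\quad \D=X\frac d{ds}=-r\frac d{dr}.$$
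The equation becomes $\D\sigma=-1$, $\D Y=N-2-\xi$, that is,
\begin{equation}\label{hod}
\frac{dr}{ds}=-\frac rX,\qquad \frac{dX}{ds}=N-2-\frac{r^2f(s)}{X}.
\end{equation}
The flow from one level to another is $C^\infty$ in $(r,X)$ even if $f$ is merely continuous. We call $(r,X)$ a \emph{state} at level $s$. It is \emph{decaying} if its solution continues down to level $0$ and $p\to0$ there. This property depends only on $f|_{[0,s]}$.

Suppose that a family of solutions forms a graph $Y=Y(s,\sigma)$, and write $Y_j=\partial_\sigma^jY$. Then $\partial_sY=e^{-Y}(Y_1+N-2)-f(s)e^{2\sigma-2Y}$. Differentiating, we find that along each solution
\begin{align}
\D Y_1&=-Y_1(Y_1+N-2)-2\xi(1-Y_1),\label{Y1}\\
\D Y_j&=-\bigl[N-2+(j+1)Y_1-2\xi\bigr]Y_j+\Pi_j+\xi\widetilde\Pi_j,\qquad j\ge2,\label{Yj}
\end{align}
where $\Pi_j,\widetilde\Pi_j$ are universal polynomials in $Y_1,\dots,Y_{j-1}$. If $f\in C^1$, let $w$ be the solution of the linearized equation generated by the family. Then $d:=Y_1-\xi$ satisfies
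\begin{equation}\label{ric}
d=2-N-\frac{rw'}{w},\qquad \D d=-d(d+N-2)-r^2f'(s).
\end{equation}

\begin{lemma}\label{tail}
Let $f$ be continuous, $f\le0$ on $[0,b]$, and $f<0$ on some interval $(0,\epsilon)$. At each level $s\in(0,b]$, the decaying states form the graph of a smooth function $Y^*(s,\cdot)$ on $\RR$. Moreover $0\le Y_1^*\le1$, each $Y^*_j$ with $j\ge1$ is bounded, and on this graph
\begin{equation}\label{pb}
p\le (N-1)s/r+\sqrt{2|F(s)|}.
\end{equation}
Along each decaying solution, $X\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Here $\xi\le0$. Start at a small level $s'>0$ from the line $X=(N-2)s'$ and flow upwards. Then $X\ge(N-2)s$, so $\sigma$ changes by a bounded amount and all solutions reach level $b$. By \eqref{Y1} the inequalities $0\le Y_1\le1$ persist, so the line remains a graph over $\RR$. The bracket in \eqref{Yj} is at least $1+2|\xi|$. By induction, $|Y_j|\le C_j$ independently of $s'$.

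We have $dp/ds=(N-1)/r+|f|/p$, and $r$ decreases as $s$ increases. The right side of \eqref{pb}, with $r$ frozen at its final value, is therefore a supersolution, and \eqref{pb} holds. Let $s'\to0$ along a subsequence. The limit is an invariant family of graphs with the same bounds, and its states are decaying by \eqref{pb}.

Along any decaying solution $X$ increases with $s$. Its limit at $s=0$ is zero, for otherwise $r$ would be bounded and $p\not\to0$. Suppose that $(r,X^1)$ and $(r,X^2)$ are decaying states at the same level, with $X^1>X^2$. On descending, $r^1<r^2$ as long as $X^1>X^2$, and then $d(X^1-X^2)/ds\le0$ by \eqref{hod}. So $X^1-X^2$ cannot tend to $0$, a contradiction.
\end{proof}

The uniqueness argument is a form of the separation lemma of \cite{ps}. Since $Y_1^*\ge0$, the difference of the values of $\sigma$ on two decaying solutions does not grow on descending. Thus, if $u(\cdot,\alpha_*)$ is positive on all of $\RR^N$, so are all the ground states in Theorem \ref{T1}.

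For a solution that crosses level $b$ with $u'<0$, let $D=Y-Y^*(b,\sigma)$, evaluated at the crossing. The state there is decaying if and only if $D=0$. The following is proved in the Appendix.

\begin{proposition}\label{nondeg}
Under $(H_1)$, $(H_2)$ and $(H_4)$, the value $D(\alpha)$ of $D$ on $u(\cdot,\alpha)$ satisfies $D'(\alpha_*)\ne0$.
\end{proposition}

This derivative depends only on $f|_{[0,\alpha_*]}$. Hence $\alpha_*$ is isolated in $\G(f)$ for every $f$ as in Theorem \ref{T1}, which proves the ``only if'' part of that theorem.

\section{Analysis of the decaying solutions just above $\alpha_*$}\label{outer}

We treat two cases together.

\emph{Case I:} $f_1$ and $\alpha_*$ are as in Theorem \ref{T1}.

\emph{Case II:} $f_1(s)=-s$ and $\alpha_*=0$.

We write $h=O_*(r^\gamma)$ if $(r\partial_r)^jh=O(r^\gamma)$ for every $j\ge0$.

\begin{proposition}\label{curve}
For every small $\delta>0$ there are $r_0>0$ and a smooth function
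$$X_*(r)=(N-2)\delta+O_*(r^{2/3}),\qquad 0<r\le r_0,$$
with the following property. A state at level $\alpha_*+\delta$ with $r\le r_0$ and $0<X\le2(N-2)\delta$ is decaying for $f_1$ if and only if $X=X_*(r)$.
\end{proposition}

\begin{proof}
It suffices to obtain $X_*=(N-2)\delta+O(r^{3/4})$ with all $\sigma$-derivatives bounded. Interpolation on unit intervals in $\sigma$ then gives the stated estimate.

In Case II we apply Lemma \ref{tail} with $b=\delta$. The decaying solutions are the multiples of the fundamental solution $U$ of $-\Delta+1$, and $-rU'/U=N-2+O(r)$. This settles Case II. We do Case I in three steps.

\emph{Step 1. Singular solutions.} Let $\hat f\in C^1(\RR)$ agree with $f_1$ on $[b/2,\alpha_*+1]$, be positive on $(b,\infty)$, and be constant near $\pm\infty$. The radial solutions for $\hat f$ on $(0,\infty)$ correspond bijectively to the pairs $(\alpha,m)\in\RR^2$, through
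\begin{equation}\label{volt}
u(r)=\alpha+mr^{2-N}-\frac1{N-2}\int_0^r\rho\Bigl(1-\Bigl(\frac\rho r\Bigr)^{N-2}\Bigr)\hat f(u(\rho))\,d\rho.
\end{equation}
By Gronwall's lemma and dominated convergence, $u$, $u'$ and their $\alpha$-derivatives are continuous in $(r,\alpha,m)$ for $r>0$. So near $(\alpha_*,0)$, both $D(\alpha,m)$ and $\partial_\alpha D$ are continuous. By Proposition \ref{nondeg}, the zeros of $D$ in a neighborhood of $(\alpha_*,0)$ form a continuous curve $\alpha=\alpha(m)$. Denote the corresponding solutions by $u_m$.

For a state at level $\alpha_*+\delta$, \eqref{volt} gives
\begin{equation}\label{am}
\alpha=\alpha_*+\delta-\frac X{N-2}+O(r^2),\qquad m=r^{N-2}\Bigl(\frac X{N-2}+O(r^2)\Bigr).
\end{equation}
If $\delta$ and then $r$ are small and $0<X\le2(N-2)\delta$, this pair lies in the neighborhood above. The solution decreases until it meets level $b$. Hence the state is decaying if and only if it lies on some $u_m$ with $|m|$ small, and then \eqref{am} forces $m>0$. Conversely, for small $m>0$, $u_m$ decreases from $+\infty$ and meets level $\alpha_*+\delta$ at a state $(r(m),X(m))$. This state tends to $(0,(N-2)\delta)$ as $m\to0$.

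\emph{Step 2. The slope.} Carry the graph of $Y^*(b,\cdot)$ upwards by the flow, and consider $d$ and $Y_j$ along $u_m$. For $m=0$, Proposition \ref{nondeg} says that $w$ in \eqref{ric} is not a multiple of the solution that is regular at $r=0$. Hence $rw'/w\to2-N$ and $d\to0$ as $r\to0$.

Fix a small $r_1$ with $|d(r_1)|<1/8$ and $r_1^2\|\hat f'\|_\infty<1/64$. For small $m$ we still have $|d(r_1)|<1/8$, and each $Y_j(r_1)$ is bounded in $m$. If $r\le r_1$ and $|d|=\frac18(r/r_1)^{3/4}$, then \eqref{ric} gives $\D|d|<-\frac34|d|$. Therefore
\begin{equation}\label{dsmall}
|d|\le\tfrac18(r/r_1)^{3/4}\qquad\text{for }r\le r_1.
\end{equation}
In particular $Y_1$ is finite. The continuous injective curve $m\mapsto(r(m),X(m))$ thus runs in a smooth curve that is locally a graph over $r$. It is therefore a graph $X=X_*(r)$ over an interval $(0,r_0]$. On it $\xi=O(r^2)$, so $Y_1=\xi+d=O(r^{3/4})$. Integration gives $X_*=(N-2)\delta+O(r^{3/4})$.

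\emph{Step 3. Higher derivatives.} For $r\le r_1$ and small $m>0$, \eqref{volt} gives $X\ge r^2/C$, so $0\le\xi\le C$. The bracket in \eqref{Yj} equals $N-2+(j-1)\xi+(j+1)d$. By \eqref{dsmall} it is bounded, and it is at least $1/2$ for $r\le r_j$, where $r_j>0$ does not depend on $m$. Induction on $j$ bounds $Y_j$ on $(0,r_1]$, uniformly in $m$.
\end{proof}

\section{A transport equation for the nonlinearity}\label{transport}

Put $n=N/2$ and $\nu=n+1$. Fix $s_0>\alpha_*$, and let $f$ be positive and $C^1$ on $[s_0,\infty)$. Write
$$z=s-\alpha_*,\qquad s(t)=\alpha_*+(s_0-\alpha_*)e^{(n-1)t},$$
and define $\kappa$ by
\begin{equation}\label{kappa}
\frac d{dt}\log f(s(t))=\nu(1+\kappa(t)).
\end{equation}
Thus $\kappa\equiv0$ means $f=Cz^{p^*}$. We describe the states at level $s(t)$ by
\begin{equation}\label{yeta}
y=\frac{Np^2}{(N-2)zf(s)},\qquad \eta=\frac{(N-2)z}{X}-\frac1y-1 .
\end{equation}
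These are coordinates on the region $y>0$, $\eta>-1-1/y$. With $\Theta=1+\eta+1/y$, we have $\xi=N/(\Theta y)$ and $d/dt=\frac\Theta2\D$. Hence \eqref{hod} becomes
\begin{equation}\label{sys}
\dot y=-1-y-y\bigl(\nu\kappa-(N-1)\eta\bigr),\qquad
\dot\eta=\nu\,\frac{\eta-\kappa}{y}-(n-1)\eta(1+\eta).
\end{equation}

We look for an invariant surface $\eta=\eta(t,y)$ that is smooth up to $y=0$. This forces $\kappa(t)=\eta(t,0)$ and leads to
\begin{equation}\label{PDE}
\eta_t=\mathcal L\eta+\mathcal B(\eta,\eta),\qquad t\ge0,\ y\ge0,
\end{equation}
where
\begin{gather*}
\mathcal L\eta=(1+y)\eta_y+\nu\,\frac{\eta-\eta|_{y=0}}{y}-(n-1)\eta,\\
\mathcal B(\zeta,\eta)=\mu_\zeta\, y\eta_y-(n-1)\zeta\eta,\qquad \mu_\zeta=\nu\zeta|_{y=0}-(N-1)\zeta.
\end{gather*}

We solve \eqref{PDE} in the completions $\HH_j$ of $C_c^\infty[0,\infty)$ for the norms
$$\|\eta\|_j^2=\int_0^\infty W_j\,|\partial_y^j\eta|^2\,dy,\qquad W_j=y^{2\nu}(1+y)^{2j-2\nu-1/2}.$$
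Integration from infinity identifies $\HH_j$ with $L^2(W_j\,dy)$. Since $\int_0^yW_j\le CyW_j(y)$, integration by parts gives the first of the following inequalities. The second follows from Taylor's formula at infinity and the Cauchy--Schwarz inequality.
\begin{equation}\label{emb}
\|\eta\|_j\le C\|\eta\|_{j+1},\qquad \sup_y\,(1+y)^{j+1/4}|\partial_y^j\eta|\le C\|\eta\|_{j+N+1}.
\end{equation}

Let $j_0=2N+5$. Let $\mathcal Z_\epsilon$ be the set of continuous functions $\zeta(t,y)$ with $\|\zeta(t)\|_{j_0}\le\epsilon e^{-t/2}$, with the topology of locally uniform convergence. We take $\epsilon$ so small that $|\zeta|\le\frac12$ and $|\mu_\zeta|+|y\partial_y\mu_\zeta|\le\frac12$ on $\mathcal Z_\epsilon$. Let $\tau_\zeta(t)$ be the value at time $0$ of the solution of
\begin{equation}\label{char}
\dot y=-1-y-y\mu_\zeta(t,y)
\end{equation}
that reaches $y=0$ at time $t$. Then $\tau_\zeta$ depends continuously on $\zeta$, and the variational equation gives
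\begin{equation}\label{tau}
\tau_\zeta(0)=0,\qquad 1\le\tau_\zeta'(t)\le e^{3t/2}.
\end{equation}

\begin{lemma}\label{link}
Let $\eta\in\mathcal Z_\epsilon$ be a smooth solution of \eqref{PDE}, and let $f$ satisfy \eqref{kappa} with $\kappa(t)=\eta(t,0)$. For $t_*>0$, the state of $u(\cdot,s(t_*))$ at level $s_0$ is $(y,\eta(0,y))$, where $y=\tau_\eta(t_*)$.
\end{lemma}

\begin{proof}
Let $y(t)$ solve \eqref{char} with $\zeta=\eta$ and $y(t_*)=0$. By \eqref{PDE}, the pair $(y(t),\eta(t,y(t)))$ solves \eqref{sys} on $[0,t_*)$, so it represents a radial solution. As $t\to t_*$, \eqref{yeta} shows that $p$ is comparable to $\sqrt y$ and $X$ to $y$. Thus $r\to0$, $u'\to0$ and $u\to s(t_*)$, and the solution is $u(\cdot,s(t_*))$.
\end{proof}

To place the ground states at given heights, we must let the initial value depend on the solution.

\begin{proposition}\label{exist}
Let $\epsilon>0$ be small, depending only on $N$. Let $\zeta\mapsto\eta_0[\zeta]$ be a map on $\mathcal Z_\epsilon$ that is continuous for locally uniform convergence. Assume that $\|\eta_0[\zeta]\|_{j_0}\le\epsilon$, and that $\|\eta_0[\zeta]\|_j\le B_j<\infty$ for all $j>j_0$, uniformly in $\zeta$. Then \eqref{PDE} has a smooth solution $\eta\in\mathcal Z_\epsilon$ with $\eta(0,\cdot)=\eta_0[\eta]$.
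\end{proposition}

The proof rests on the following estimate. The weight $y^{2\nu}$ is chosen to cancel the singular term of $\mathcal L$.

\begin{lemma}\label{energy}
Let $j\ge j_0$, $\zeta\in\HH_j$, $\eta\in\HH_{j+1}$ and $\mathcal A\eta=\mathcal L\eta+\mathcal B(\zeta,\eta)$. Then
\begin{align}
\|\mathcal A\eta\|_j&\le C_j(1+\|\zeta\|_j)\|\eta\|_{j+1},\label{bdd}\\
\langle\mathcal A\eta,\eta\rangle_j&\le-\tfrac34\|\eta\|_j^2+C_j\bigl(\|\zeta\|_{j-1}\|\eta\|_j+\|\zeta\|_j\|\eta\|_{j-1}\bigr)\|\eta\|_j.\label{diss}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $\eta\in C_c^\infty[0,\infty)$. Put $h=\partial_y^j\eta$, $W=W_j$ and $\Phi(y)=\int_0^yx^{j-1}h(x)\,dx$. Then
$$\partial_y^j\,\frac{\eta-\eta(0)}y=\int_0^1x^jh'(xy)\,dx=\frac hy-\frac{j\Phi}{y^{j+1}}.$$
On $(0,1)$ we apply Minkowski's inequality to the middle expression, and on $(1,\infty)$ we use \eqref{emb}. This gives $\|\mathcal L\eta\|_j\le C\|\eta\|_{j+1}$.

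Next, $((1+y)W)'=2W(\nu/y+j+\frac14)$ and $h=y^{1-j}\Phi'$. Hence
\begin{align*}
\langle\mathcal L\eta,\eta\rangle_j
&=\int Wh\Bigl[(1+y)h'+\Bigl(j+\frac\nu y-n+1\Bigr)h\Bigr]-\nu j\int Wy^{-2j}\Phi\Phi'\\
&=-\Bigl(n-\frac34\Bigr)\|\eta\|_j^2+\frac{\nu j}2\int(Wy^{-2j})'\,\Phi^2 .
\end{align*}
The function $Wy^{-2j}=(1+1/y)^{2j-2\nu}(1+y)^{-1/2}$ is decreasing, and $n\ge3/2$. So the last line is at most $-\frac34\|\eta\|_j^2$.

Write $\partial_y^j\mathcal B(\zeta,\eta)=\mu_\zeta yh'+\mathcal R$. The first term satisfies \eqref{bdd}. Since $|yW'|\le CW$, integration by parts bounds its contribution to \eqref{diss} by $C\|\zeta\|_{j-1}\|\eta\|_j^2$.

The function $(1+y)^j|\mathcal R|$ is bounded by a sum of constant multiples of $|\zeta(0)|(1+y)^j|h|$ and of the products
$$|(1+y)^i\partial_y^i\zeta|\;|(1+y)^l\partial_y^l\eta|,\qquad i,l\le j,\quad i+l\le j+1.$$
Since $(j+1)/2+N+1\le j-1$, \eqref{emb} bounds the factor of lower order uniformly by its $\HH_{j-1}$ norm. The other factor is bounded in $L^2(W_0\,dy)$ by its $\HH_j$ norm. Both estimates follow.
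\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $M_{j_0}(t)=\epsilon e^{-t/2}$. For $j>j_0$ define $M_j$ by $\dot M_j=2C_jM_{j-1}M_j$ and $M_j(0)=B_j$. Let $\mathcal K$ be the set of $\zeta$ such that, for all $j\ge j_0$ and $t\ge t'\ge0$,
$$\|\zeta(t)\|_j\le M_j(t),\qquad\|\zeta(t)-\zeta(t')\|_j\le C_j\int_{t'}^t(1+M_j)M_{j+1}.$$
By \eqref{emb}, the Arzel\`a--Ascoli theorem and weak lower semicontinuity, $\mathcal K$ is a compact convex subset of $C([0,\infty)^2)$. It contains $0$ and lies in $\mathcal Z_\epsilon$.

\emph{The linear problem.} For $\zeta\in\mathcal K$, consider
$$\eta_t=\mathcal L\eta+\mathcal B(\zeta,\eta),\qquad\eta(0)=\eta_0[\zeta].$$
Fix $j>j_0$. We use Galerkin's method in $\HH_j$, with basis functions in $C_c^\infty[0,\infty)$ whose $j$-th derivatives span a sequentially dense subspace of $C_c^\infty(0,\infty)$. By \eqref{diss} the approximations are bounded in $L^\infty_{\rm loc}([0,\infty);\HH_j)$. By \eqref{bdd}, a weak limit satisfies $\eta(t)=\eta(0)+\int_0^t\mathcal A\eta$ in $\HH_{j-1}$. Such a solution is unique, by \eqref{diss} with index $j-1$. It is therefore the same for all $j$, and it belongs to $C^1([0,\infty);\HH_j)$ for every $j$.

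\emph{The fixed point.} For small $\epsilon$, \eqref{diss} gives $\frac d{dt}\|\eta\|_{j_0}\le-\frac12\|\eta\|_{j_0}$, so $\|\eta\|_{j_0}\le M_{j_0}$. If $\|\eta\|_{j-1}\le M_{j-1}$, then
$$\tfrac d{dt}\|\eta\|_j\le C_jM_{j-1}(\|\eta\|_j+M_j),$$
whence $\|\eta\|_j\le M_j$. Together with \eqref{bdd}, this shows that $\eta\in\mathcal K$.

Convergence in $\mathcal K$ implies locally uniform convergence of all $y$-derivatives. So if $\zeta_i\to\zeta$, every limit point of the corresponding $\eta_i$ solves the linear problem for $\zeta$. By uniqueness, the map $\zeta\mapsto\eta$ is continuous. The Schauder--Tychonoff theorem gives a fixed point, and \eqref{PDE} shows that it is smooth in $(t,y)$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We first define the abrupt change. Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,0]$, $0<\omega<1$ on $(0,1)$, and $\omega=1$ on $[1,\infty)$. Fix $L\in(\frac{n+1}2,n)$ and put $\Lambda=L+1$.

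The tangent to $v^{p^*}$ at $L$ vanishes at $2L/(n+1)>1$. Hence there is a smooth function $g$ with
$$g=0\ \text{ on }(-\infty,1],\qquad g''>0\ \text{ on }(1,\infty),\qquad g=v^{p^*}\ \text{ on }[L,\infty).$$
Let $G=\int_0^vg$ and $H=(n-1)vg-NG$. By convexity $G\le(v-1)g/2$, so $H\ge(n-v)g$ on $[1,L]$. On $[L,\infty)$, $H$ is constant. Thus for each $V>1$ there is $c_V\in(0,\frac14)$ such that
\begin{equation}\label{Hg}
H\ge c_Vg\quad\text{on }[1,V].
\end{equation}

In both Cases I and II we set
$$f_0(s)=\bigl(1-\omega(v-L)\bigr)f_1(s)+A\delta g(v),\qquad v=\frac{s-\alpha_*}\delta,\qquad s_0=\alpha_*+\Lambda\delta.$$
Then $f_0=f_1$ up to level $\alpha_*+\delta$, and $f_0=A\delta v^{p^*}$ above $s_0$. If $f_1$ is convex and $A$ is large, $f_0$ is convex, because $g''$ has a positive minimum on $[L,\Lambda]$.

\begin{lemma}\label{Gamma}
There are positive constants $y_0,\epsilon_0,C_0$, depending only on $N$, such that the following holds for small $\delta$ and $A\ge A_0(\delta)$. There is a smooth function $\Gamma=O_*(y^{-1/3})$ on $[y_0,\infty)$, with $|(y\partial_y)^j\Gamma|\le C_0y^{-1/3}$ for $j\le j_0$. A state at level $s_0$ with $y\ge y_0$ and $|\eta|\le\epsilon_0$ is decaying for $f_0$ if and only if $\eta=\Gamma(y)$.
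\end{lemma}

\begin{proof}
Put $\tilde r=\sqrt A\,r$, $\tilde X=X/\delta$ and $\tilde f=f_0/(A\delta)$. In the variables $(v,\tilde r,\tilde X)$, the system \eqref{hod} keeps its form, with $\tilde f$ in place of $f$. For large $A$ we have $|\tilde f|\le\Lambda^{p^*}+1$ on $[1,\Lambda]$.

The system is smooth across $\tilde r=0$, where it has the solution $\tilde X=(N-2)v$. So the flow from $v=1$ to $v=\Lambda$ is a diffeomorphism from a neighborhood of $(0,N-2)$ to a neighborhood of $(0,(N-2)\Lambda)$, and it preserves $\tilde r=0$. The sizes of these neighborhoods, and the derivatives of the map and of its inverse, are controlled independently of $\delta$ and $A$.

For large $A$, the curve of Proposition \ref{curve} is defined for $\tilde r\le1$, and there
$$|(\tilde r\partial_{\tilde r})^j(\tilde X-N+2)|\le C_j(\delta)A^{-1/3}\tilde r^{2/3}.$$
We choose $A$ so large that $C_j(\delta)A^{-1/3}\le1$ for $j\le j_0$. At level $s_0$,
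$$y=\frac{N\tilde X^2}{(N-2)\Lambda^{p^*+1}\tilde r^2},\qquad\eta=\frac{(N-2)\Lambda}{\tilde X}-\frac1y-1.$$
In terms of the radius $\tilde r$ at $v=1$, the image of the curve therefore satisfies $\log y=-2\log\tilde r+\text{const}+O_*(\tilde r^{2/3})$ and $\eta=O_*(\tilde r^{2/3})$. The bounds are uniform up to order $j_0$. This defines $\Gamma$.

Finally, a state with $y$ large and $|\eta|$ small descends to $v=1$ with $\tilde r$ small and $|\tilde X-N+2|<1$. There Proposition \ref{curve} applies.
\end{proof}

\begin{lemma}\label{gap}
Given $V>1$, if $\delta$ is small and $A\ge A_1(\delta,V)$, then $\G(f_0)$ does not meet $(\alpha_*,\alpha_*+V\delta]$.
\end{lemma}

\begin{proof}
In Case II, $NF_0-(n-1)sf_0<0$ for all $s>0$, because $H\ge0$ and $1-\omega$ is nonincreasing. Pohozaev's identity then excludes ground states.

In Case I, heights up to $\alpha_*+\delta$ are excluded by Proposition \ref{nondeg}. Consider a height with $1<v\le V$. Below, $C$ may depend on $\delta$ and $V$, but not on $A\ge1$. Above level $\alpha_*+\delta$ we have $f_0\ge(1+Ag(v))/C$, hence $p\ge r(1+Ag(v))/C$. So the radius $r$ at level $\alpha_*+\delta$ satisfies
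$$r^2\le C\int_1^V\frac{dv}{1+Ag(v)}\longrightarrow0\qquad\text{as }A\to\infty.$$

Let $h=f_0-A\delta g$, which is nonnegative and bounded, and let $z=u-\alpha_*$. The Pohozaev function
$$E=r^N\bigl(p^2/2+A\delta^2G\bigr)-(n-1)r^{N-1}zp$$
satisfies $E'=r^{N-1}[-A\delta^2H+h(rp-(n-1)z)]$. Also $r^{N-2}X=\int_0^r\rho^{N-1}(A\delta g+h)\,d\rho$ and $\int_0^rp\le V\delta$. By \eqref{Hg}, at level $\alpha_*+\delta$,
$$\tfrac12r^{N-2}X\bigl(X-(N-2)\delta\bigr)=E\le-c_V\delta\,r^{N-2}X+Cr^N.$$
Thus $X\le(N-2-2c_V)\delta+Cr$. For large $A$ this gives $X<X_*(r)$, and the state is not decaying.
\end{proof}

\subsection*{Proof of Theorems \ref{T1} and \ref{T2}}
Let $K\subset(\alpha_*,\infty)$ be closed. It suffices to construct $f$ with $\G(f)\cap(\alpha_*,\infty)=K$ and the additional properties stated.

\emph{Step 1. The constants.} Take $\epsilon$ as in Proposition \ref{exist}, and so small that $\|\eta\|_{j_0}\le\epsilon$ implies $|\eta|\le\epsilon_0$. For $y_1\ge\max\{y_0,1\}$, the function
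$$\Gamma_1(y)=\omega(y/y_1-1)\,\Gamma(y),$$
extended by zero, lies in every $\HH_j$, and $\|\Gamma_1\|_{j_0}\le CC_0y_1^{-1/12}$. Fix $y_1$, independently of $\delta$ and $A$, so that this bound is at most $\epsilon/2$.

Put $t_1=2y_1$ and $V=\Lambda e^{(n-1)(t_1+1)}$. Choose $\delta$ small, with $\alpha_*+V\delta<\inf K$. Then choose $A$ so large that Lemmas \ref{Gamma} and \ref{gap} apply. The set $T=\{t:s(t)\in K\}$ is closed and contained in $(t_1+1,\infty)$.

Apply Lemma \ref{link} to $\eta\equiv0$. It shows that $(y,0)$ is the state at level $s_0$ of the solution for $f_0$ with height $s(\log(1+y))$. By Lemma \ref{gap},
\begin{equation}\label{nodecay}
(y,0)\ \text{ is not decaying for }0<y\le2y_1.
\end{equation}
In particular, $\Gamma$ has no zero on $[y_1,2y_1]$.

\emph{Step 2. The initial value.} Write the open set $(t_1,\infty)\setminus T$ as a union of bounded intervals $(t_i^-,t_i^+)$, $i\ge1$. For $\zeta\in\mathcal Z_\epsilon$ set
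$$I_0=(y_1,\tau_\zeta(t_1+1)),\qquad I_i=(\tau_\zeta(t_i^-),\tau_\zeta(t_i^+)).$$
By \eqref{tau}, $I_i\subset(2y_1,\infty)$ for $i\ge1$. Let $\phi_i$ be the bump $\omega(1-\omega)$, carried affinely from $(0,1)$ to $I_i$. It depends continuously on $\zeta$, and by \eqref{tau} each norm $\|\phi_i\|_j$ is bounded uniformly in $\zeta$.

Choose $\lambda_i\ne0$, independent of $\zeta$, with $\|\lambda_i\phi_i\|_j\le2^{-i-2}\epsilon$ for $j_0\le j\le j_0+i$. Give $\lambda_i$ the sign of $-\Gamma(y_1)$ if $i=0$ or $t_i^+\le\inf T$. Take $\lambda_i<0$ otherwise. Define
$$\eta_0[\zeta]=\Gamma_1+\sum_{i\ge0}\lambda_i\phi_i.$$
This map satisfies the hypotheses of Proposition \ref{exist}. We have $\eta_0=0$ on $[0,y_1]$. For $y>y_1$, the nonzero terms of
$$\eta_0-\Gamma=(\Gamma_1-\Gamma)+\sum_{i\ge0}\lambda_i\phi_i$$
all have the same sign at each point, and they all vanish exactly on $\tau_\zeta(T)$. By Lemma \ref{Gamma} and \eqref{nodecay}, for $y>0$,
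\begin{equation}\label{iff}
(y,\eta_0[\zeta](y))\ \text{ is decaying}\iff y\in\tau_\zeta(T).
\end{equation}

\emph{Step 3. The nonlinearity.} Let $\eta$ be given by Proposition \ref{exist}, and let $\kappa(t)=\eta(t,0)$. Set $f=f_0$ on $[0,s_0]$ and
$$f(s(t))=f_0(s(t))\exp\Bigl(\nu\int_0^t\kappa\Bigr),\qquad t\ge0.$$
Then \eqref{kappa} holds. By Lemma \ref{link} and \eqref{iff}, $s(t)\in\G(f)$ if and only if $\tau_\eta(t)\in\tau_\eta(T)$, that is, $s(t)\in K$. Heights in $(\alpha_*,s_0]$ are excluded by Lemma \ref{gap}. Hence $\G(f)\cap(\alpha_*,\infty)=K$.

Since $\eta(0,\cdot)=0$ on $[0,y_1]$, induction in \eqref{PDE} shows that all $t$-derivatives of $\eta$ vanish there at $t=0$. So $f-f_0$ is smooth across $s_0$. By \eqref{PDE} and \eqref{emb}, $|\kappa|+|\dot\kappa|\le C\epsilon e^{-t/2}$. Thus $f(s)/s^{p^*}$ has a positive limit. Moreover, for small $\epsilon$,
\begin{equation}\label{convex}
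\frac{z^2f''}{f}=p^*(1+\kappa)\bigl(p^*(1+\kappa)-1\bigr)+\frac{p^*\dot\kappa}{n-1}>0\qquad\text{above }s_0.
\end{equation}
So $f$ is convex whenever $f_0$ is. Property $(H_1)$ is clear in Case I, and follows from convexity in Case II.\qed

\subsection*{Proof of Theorem \ref{T3}}
We keep the objects just constructed in Case II, and write $\tau=\tau_\eta$. By our choice of signs, $\eta_0<\Gamma$ for $y>\tau(\max T)$. Fix a small $\gamma\in(0,\frac12)$ and then a large $t_2>\max T$. Define $\bar f$ as we defined $f$, with $\kappa$ replaced by
$$\bar\kappa(t)=\bigl(1-\omega(t-t_2)\bigr)\kappa(t)-\gamma\,\omega(t-t_2).$$
Then $\bar f=Cs^{p^*(1-\gamma)}$ for large $s$, and $\bar f$ is convex by \eqref{convex}. For $t\ge t_2$ we have $|\eta|+(1+y)^{5/4}|\eta_y|\le\epsilon'$, where $\epsilon'\to0$ as $t_2\to\infty$. We may assume $\epsilon'<\gamma/2$, so that $-\gamma\le\bar\kappa<\kappa<\gamma$ for $t>t_2$.

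It remains to exclude the heights $s(t_*)$ with $t_*>t_2$. Let $(y(t),\bar\eta(t))$, $0\le t<t_*$, be the corresponding solution of \eqref{sys} for $\bar\kappa$. Taylor expansion at $r=0$ shows that $y\to0$ and that $\bar\eta$ has a finite limit as $t\to t_*$. By \eqref{sys}, this limit is $\bar\kappa(t_*)$.

\emph{Step 1. We have $\bar\eta<\eta(t,y)$ on $(t_2,t_*)$.} This is true near $t_*$. Suppose that $\bar t>t_2$ is the largest time of equality. At $\bar t$, by \eqref{sys} and \eqref{PDE},
$$0\ge\frac d{dt}\bigl(\bar\eta-\eta(t,y)\bigr)=\nu(\kappa-\bar\kappa)\Bigl(\frac1y-y\eta_y\Bigr).$$
Hence $y(\bar t)\ge(\epsilon')^{-4/3}$. Since $\bar\eta>-1-1/y$, we have $\dot y\ge-C(1+y)$. For small $\epsilon'$ it follows that $t_*>\bar t+1$ and that $y>4\nu/(n-1)$ on $[\bar t,\bar t+1]$.

Thus at each time in $[\bar t,t_*)$, either $\bar\kappa=-\gamma$ or $y>4\nu/(n-1)$. In both cases \eqref{sys} gives $\dot{\bar\eta}>0$ whenever $\bar\eta=-\gamma/2$. Since $\bar\eta\to-\gamma$ at $t_*$, we obtain $\bar\eta(\bar t)<-\gamma/2<\eta(\bar t,y(\bar t))$, a contradiction.

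\emph{Step 2. The state at level $s_0$ is not decaying.} On $[0,t_2]$ we have $\bar\kappa=\kappa$ and the graph of $\eta$ is invariant, so $\bar\eta\le\eta(t,y)$ there. Comparison with \eqref{char} gives $y(0)\ge\tau(t_2)\ge t_2$. Hence $\bar\eta(0)\le\eta_0(y(0))<\Gamma(y(0))$. If $\bar\eta(0)\ge-\epsilon_0$, Lemma \ref{Gamma} completes the proof.

Otherwise, for large $t_2$, \eqref{yeta} shows that at $s=s_0$ the value of $p$ is as large as we please and
\begin{equation}\label{bar}
X\ge(1+\epsilon_0/2)(N-2)s.
\end{equation}
We have
$$\frac{dX}{ds}=N-2-\frac{f_0X}{p^2},\qquad\frac{d\log p}{ds}=\frac{N-1}X-\frac{f_0}{p^2}.$$
Therefore \eqref{bar} persists down to level $\delta$, and $p$ decreases by at most a fixed factor. If the state at level $\delta$ were decaying, \eqref{pb} would force $r$ to be small. Then $X=-\delta rU'/U=(N-2)\delta+O(r)$, contradicting \eqref{bar}.\qed

\section{Examples}\label{examples}

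\subsection*{Example 1}
In the proof of Theorem \ref{T1}, $(H_2)$ serves only to give $\G(f_1)=\{\alpha_*\}$ and $D'(\alpha_*)\ne0$. If $D'(\alpha_*)=0$, then below level $b$ the function $\partial_\alpha u=X\partial_\alpha\sigma$ tends to $0$, since $Y_1^*\ge0$ keeps $\partial_\alpha\sigma$ bounded. For $f_1=s^p-s$ with $1<p<p^*$, Kwong \cite{kw} proved that the ground state is unique and that $\partial_\alpha u$ is unbounded. So the conclusion of Theorem \ref{T1} holds for all these $f_1$.

Hence $s^p-s$ has smooth convex continuations beyond $\alpha_*$ with exactly $k$ ground states, for every $k\ge1$. It has others whose further heights form an infinite sequence or a Cantor set. It also has one for which \emph{every} $\alpha\ge\alpha_*+1$ gives a ground state.

\subsection*{Example 2}
Apply Theorem \ref{T3} with $K=[1,2]$, and extend $f$ as an odd function. Since $f'(0)<0$, $f$ is subcritical and $F$ is somewhere positive, the theorem of Berestycki and Lions \cite{bl} applies. It gives a positive radial decreasing solution that minimizes the action $\int(|\nabla u|^2/2-F(u))$ among all nonzero solutions in $H^1(\RR^N)$. Its height lies in $K$.

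Outside a fixed ball, each $u(\cdot,\alpha)$ with $\alpha\in K$ is a multiple of $U$. So $\alpha\mapsto u(\cdot,\alpha)$ is a $C^1$ curve of critical points in $H^1(\RR^N)$, and the action is constant along it. This smooth, convex, subcritical nonlinearity therefore has a continuum of distinct radial least action solutions.

\section{Appendix}

We prove Proposition \ref{nondeg}, writing $f,F$ for $f_1,F_1$. The argument is a linearized form of the comparison in \cite[Appendix]{cgh}. It uses the functional of Erbe and Tang \cite{et} above $\beta$, and the weighted energy $r^2(p^2+2F)$ of \cite{fls,st} below $\beta$.

Along $u(\cdot,\alpha_*)$, let $a=\partial_\alpha\sigma$ and $c=\partial_\alpha Y$, the derivatives being taken at a fixed level. They never vanish together, and
\begin{equation}\label{var}
\D a=c,\qquad\D(c-a)=-(N-1)c+2\xi(c-a).
\end{equation}
As $r\to0$, we have $a\sim N/(f(\alpha_*)r^2)$ and $c\sim2a$. In particular $c>a$ near level $\alpha_*$.

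\emph{Levels above $\beta$.} Put
$$M=r^{N-2}X,\qquad Q=2N\frac Ff-X-\frac{2Fr^2}X,\qquad P=MQ.$$
Direct computation gives $\D M=-\xi M$ and
$$\frac{dQ}{ds}=2N\Bigl(\frac Ff\Bigr)'-(N-2)+\frac{\xi}{X}Q.$$
By $(H_2)$, $P$ increases with $s$. Since $P\to0$ at level $\alpha_*$, we have $P<0$ on $[\beta,\alpha_*)$. The function
$$Z=M\partial_\alpha Q=-\frac MX\bigl[X^2c+2Fr^2(2a-c)\bigr]$$
tends to $0$ at level $\alpha_*$, and satisfies $\D Z=2\xi(a-c)P$. So on descending, $Z<0$ as long as $c>a$, up to and including a first level where $c=a$. At such a level $Z<0$ gives $c>0$. Then \eqref{var} gives $\D(c-a)<0$, which is impossible because $c>a$ just above. Hence $c>a$ on $[\beta,\alpha_*)$. At $\beta$, the inequality $Z<0$ gives $c>0$.

\emph{Levels below $\beta$.} The energy of the ground state is positive, so $\theta=-2Fr^2/X^2$ lies in $(0,1)$. For any solution $(a,c)$ of \eqref{var}, the function $J=X^2(c-\theta a)$ is half the variation of $X^2+2Fr^2$. It satisfies
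\begin{equation}\label{J}
\D J=X^2\bigl[(N-2)c+\theta(2a-c)\bigr].
\end{equation}
For our pair, $c>a$ and $J>0$ at level $\beta$. We claim that both inequalities persist on descending. If $c=a$ and $J\ge0$, then $c>0$ and $\D(c-a)<0$. If $J=0$ and $c>a$, then $a<0$ and $\D J=X^2\theta(N-\theta)a<0$. Neither can happen at a first level of failure. Thus $c>\max\{a,\theta a\}$ at level $b$.

Finally, apply \eqref{J} to the solution $(\bar a,Y_1^*\bar a)$ of \eqref{var}, with $\bar a>0$, that is tangent to the graphs of Lemma \ref{tail}. Since $0\le Y_1^*\le1$, its $J$ increases strictly with $s$, and $|J|\le X^2\bar a$. Since $\D\bar a\ge0$ and $X\to0$, this $J$ tends to $0$ as $s\to0$. So it is positive at level $b$, which means that $\theta<Y_1^*\le1$ there. Consequently
$$D'(\alpha_*)=c-Y_1^*a\ge c-\max\{a,\theta a\}>0.\eqno\square$$

\end{document}
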